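\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{qn}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\hvol}{\widehat{\vol}}

\begin{document}
\title{Bounding the indices of singular Fano varieties}
\author{Claude}
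\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $\epsilon$-lc Fano variety of dimension $n\geq2$. We study how fast
the Cartier index of $K_X$ can grow as $\epsilon\to0$. For toric $X$, the
logarithm of the largest index has exact order
$\epsilon^{-(2^{n-1}-1)}\log(1/\epsilon)$, and the largest index at a single point
has exact order $\epsilon^{-(2^n-1)}$. For arbitrary $X$, the largest index lies
between the exponentials of two powers of $1/\epsilon$. We do not determine the
optimal power outside the toric case.
\end{abstract}
\maketitle

All varieties are defined over $\CC$, and the dimension $n\geq2$ is fixed. The
letters $c$ and $C$ denote positive constants depending only on $n$, which may
change from line to line. We write $f\asymp g$ if $cg\leq f\leq Cg$.

\begin{definition}
A normal projective variety $X$ is an $\epsilon$-lc Fano variety, for
$0<\epsilon<1$, if $-K_X$ is an ample $\QQ$-Cartier divisor and every prime divisor
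over $X$ has log discrepancy at least $\epsilon$. The \textbf{local index} $r_x(X)$
at a closed point $x$ is the least $r>0$ such that $rK_X$ is Cartier near $x$. The
\textbf{index} $r(X)$ is the least common multiple of the local indices.
\end{definition}

The Borisov--Alexeev--Borisov Conjecture says that these varieties form a bounded
family for fixed $n$ and $\epsilon$. It was proved for toric varieties in \cite{BB},
for surfaces in \cite{Ale}, and in general by Birkar \cite{Bir}. Consequently
\[
 r(n,\epsilon)=\max_X r(X),\qquad r_{\rm loc}(n,\epsilon)=\max_{x\in X}r_x(X)
\]
are finite, where $X$ runs over the $n$-dimensional $\epsilon$-lc Fano varieties. We
write $r^{\rm tor}(n,\epsilon)$ and $r^{\rm tor}_{\rm loc}(n,\epsilon)$ for the
maxima over toric $X$.

Lai \cite{Lai} singles out two numerical questions behind the conjecture:
\begin{enumerate}
 \item[$(i)$] How large can the index $r(X)$ be?
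 \item[$(ii)$] How large can the volume $(-K_X)^n$ be?
\end{enumerate}
He finds the order of growth in $(ii)$ for surfaces, and a bound for
$\QQ$-factorial threefolds of Picard number one. The order is now known to be
$\epsilon^{-(2^n-n-1)}$ in every dimension, by Bie, Du and Yu \cite{BDY}. The
examples which show that this is sharp are toric \cite{Amb}.

Less is known about $(i)$. From the work of Alexeev and Mori \cite{AM}, Lai derives
the bound $2(2/\epsilon)^{128/\epsilon^5}$ for surfaces, and asks whether it is
optimal. Bie \cite{Bie} has since proved bounds of cubic order for the Picard
numbers and the cyclic determinants which occur on such surfaces. Our first
result answers $(i)$ for toric varieties of every dimension.

\begin{thmA}[Theorem \ref{I}]
As $\epsilon\to0$,
\[
 \log r^{\rm tor}(n,\epsilon)\asymp\epsilon^{-(2^{n-1}-1)}\log\frac1\epsilon
 \qquad\text{and}\qquad
 r^{\rm tor}_{\rm loc}(n,\epsilon)\asymp\epsilon^{-(2^n-1)}.
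\]
The second order is attained by weighted projective spaces with isolated
singularities.
\end{thmA}

In particular the index, unlike the volume, has no polynomial bound in
$1/\epsilon$. The upper bounds in Theorem A are statements about lattice polytopes.
Bounds for the volumes of these polytopes, with larger exponents, are due to
Hensley \cite{Hen}, Lagarias and Ziegler \cite{LZ}, and Pikhurko \cite{Pik}. Sharp
bounds for simplices with one interior lattice point are in \cite{AKN}. Even the
optimal volume bound is not enough to give the order of the index. Combined with
the estimate of Andrews and B\'ar\'any--Larman for the number of facets
\cite{And,BL}, it gives the exponent $(2^n-1)\frac{n-1}{n+1}$, which is too large
when $n\geq3$.

Our second result concerns arbitrary Fano varieties.

\begin{thmB}[Theorem \ref{II}]
There is a number $b=b(n)$ such that, for all sufficiently small $\epsilon$,
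\begin{gather*}
 c\,\epsilon^{-(2^n-1)}\leq r_{\rm loc}(n,\epsilon)\leq C\epsilon^{-b},\\
 \exp\Big(c\,\epsilon^{-(2^{n-1}-1)}\log\frac1\epsilon\Big)
 \leq r(n,\epsilon)\leq\exp\big(C\epsilon^{-b}\big).
\end{gather*}
\end{thmB}

So $\log\log r(n,\epsilon)\asymp\log(1/\epsilon)$ in every dimension $n\geq2$.
Theorem B falls short of a full answer to $(i)$. We expect the toric exponents to be
the true ones, but we have not been able to prove this. The upper bounds in
Theorem B are a short deduction from \cite{BDY} and the theory of normalized
volumes, and we do not expect them to be sharp.

For the upper bounds in Theorem A we project the polytope along the successive
minima of its difference body, in the spirit of Kannan and Lov\'asz \cite{KL}, and
bound the volumes of all these projections together. For the lower bound we place
a piece of a lattice paraboloid over a Sylvester simplex. Both objects are
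classical sources of extremal polytopes. We then move the paraboloid by a random
amount, so that many facets acquire different large prime factors in their
heights.

Section 1 collects the facts on polytopes that we need. Section 2 explains the
exponents by an example. Section 3 contains the upper bounds for polytopes.
Theorem A is proved in Section 4, and Theorem B in Section 5.

\section{Fano Polytopes}

For toric geometry we refer to \cite{CLS}. Let $N$ be a lattice. We write $\vol$
for the Lebesgue measure on $N_\RR$ in which $N$ has covolume one, and
$\Vol=({\rm rk}\,N)!\cdot\vol$. A full-dimensional lattice polytope has $\Vol\geq1$.
A point, in a lattice of rank zero, has $\Vol=1$.

\begin{definition}
Let $Q\subset N_\RR$ be a lattice polytope with $0$ in its interior. For a facet
$F$, let $u_F$ be the primitive integral linear form which takes a positive
constant value on $F$. This value $h_F$ is the \textbf{height} of $F$. We say that
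$Q$ is \textbf{Fano} if its vertices are primitive, and \textbf{$\epsilon$-lc} if
$0$ is the only lattice point in the interior of $\epsilon Q$.
\end{definition}

The cones over the faces of a Fano polytope $Q$ define a toric Fano variety $X_Q$,
and all toric Fano varieties arise in this way. The log discrepancy of the divisor
given by a primitive vector $v$ is $\min\{t>0\mid v\in tQ\}$. So $X_Q$ is
$\epsilon$-lc if and only if $Q$ is. The local index at the fixed point
corresponding to $F$ is $h_F$, and every local index divides some $h_F$. Hence
\begin{equation}\label{lcm}
 r(X_Q)={\rm lcm}_F\,h_F,\qquad \max_x r_x(X_Q)=\max_F h_F.
\end{equation}

The next lemma says that the origin can be close to the boundary of a lattice
polytope only if the volume is large.

\begin{lemma}\label{asym}
Let $P$ be a lattice polytope with $0$ in its interior, and let $a=\Vol(P)$. Then
$\sum_F h_F\leq a$ and $-P\subseteq aP$.
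\end{lemma}
\begin{proof}
The pyramids $\conv(0,F)$ subdivide $P$, and $\Vol(\conv(0,F))\geq h_F$. This gives
the first claim. For $y\in P$, the pyramid $\conv(y,F)\subseteq P$ has
$\Vol\geq h_F-u_F(y)$. Therefore $u_F(-y)\leq a\leq ah_F$ for every facet $F$.
\end{proof}

We use three classical facts. Let $Q\subset N_\RR$ be an $n$-dimensional convex body
and let $K=Q-Q$. Let $\lambda_1\leq\dots\leq\lambda_n$ be the successive minima of
$K$, so that $\lambda_i$ is the least $\lambda$ for which $\lambda K$ contains $i$
linearly independent lattice vectors.
\begin{enumerate}
 \item[(M1)] If $g$ is the centroid of $Q$, then $-(Q-g)\subseteq n(Q-g)$. Hence
  $g+\frac1{n+1}K\subseteq Q$.
 \item[(M2)] (Minkowski's second theorem, see \cite{GL}.)
  $\lambda_1\cdots\lambda_n\vol(K)\leq2^n$.
 \item[(M3)] (Rogers and Shephard \cite{RS}.) If $E$ is a rational subspace of
  dimension $k$ and $\pi:N_\RR\to N_\RR/E$ is the projection, then
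  \[
   \vol(K\cap E)\cdot\vol(\pi(K))\leq\binom nk\vol(K).
  \]
  The volumes on the left refer to the lattices $N\cap E$ and $\pi(N)$.
\end{enumerate}

\section{A Guiding Example}

Both exponents in Theorem A can be read off from a simplex built from Sylvester's
sequence, cf.\ \cite{ZPW,LZ,Amb}. We present it in coordinates adapted to its
lattice widths.

\begin{example}\label{guiding}
Let $q$ be a large integer. Put $u_1=q$, $s_i=u_i+1$ and $u_{i+1}=u_is_i$. Put also
\[
 S=s_1\cdots s_n=u_{n+1}/q,\qquad m_i=q^{2^{i-1}}.
\]
For $i\leq n$ we have $s_i\equiv1\pmod q$, and $m_i\leq s_i\leq2m_i$ since $q$ is
large. From $1/s_i=1/u_i-1/u_{i+1}$ we get
\begin{equation}\label{syl}
 1-q\sum_{i=1}^n\frac1{s_i}=\frac1S.
\end{equation}
Let ${\bf e}_1,\dots,{\bf e}_n$ be the standard basis of $N=\ZZ^n$, and let
${\bf 1}$ be their sum. Consider the simplex $\Sigma$ with the primitive vertices
\[
 v_0=-{\bf 1},\qquad v_i=s_i{\bf e}_i-q{\bf 1}\quad(1\leq i\leq n).
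\]
By \eqref{syl} we have $v_0+\sum_{i\geq1}(S/s_i)v_i=0$, so $0$ is an interior point
of $\Sigma$. The linear form $\ell(y)=S\sum_iy_i/s_i$ has positive integer
coefficients, and $\ell(v_i)=1$ for $i\geq1$. So for every $L\geq1$, the simplex
$\Sigma$ lies in
\[
 \Pi_L=\{y\in\RR^n\mid y_1,\dots,y_n\geq-Lq,\ \ \ell(y)\leq1\}.
\]
A lattice point in the interior of $\frac1{Lq}\Pi_L$ has nonnegative coordinates
and satisfies $\ell\leq0$, so it is zero. We conclude that
\begin{equation}\label{container}
 \text{every Fano polytope contained in $\Pi_L$ is $\tfrac1{Lq}$-lc.}
\end{equation}
\end{example}

For fixed $L$, the extent of $\Pi_L$ in the $i$-th coordinate has order $m_i$. Its
volume has order $m_1\cdots m_n=q^{2^n-1}$. Its projection along the longest
direction has volume of order $m_1\cdots m_{n-1}=q^{2^{n-1}-1}$. Note also that
\begin{equation}\label{rec}
 m_{j+1}=q\cdot m_1\cdots m_j.
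\end{equation}
This suggests the following plan.
\begin{itemize}
 \item Prove that \eqref{rec} holds, as an upper bound up to a constant, for the
  successive widths of any $\frac1q$-lc polytope.
 \item Bound the heights by the volume, and bound the number of facets by the
  volume of the projection along the longest direction.
 \item Find a polytope between $\Sigma$ and $\Pi_L$ with about $q^{2^{n-1}-1}$
  facets.
 \item Arrange that a positive proportion of these facets contribute distinct large
  primes to the index.
\end{itemize}

\section{Projections of Fano Polytopes}

\begin{proposition}\label{proj}
Let $Q\subset N_\RR$ be an $n$-dimensional $\epsilon$-lc lattice polytope. For each
$1\leq j\leq n$ there is a surjection $\pi_j$ from $N$ onto a lattice of rank $j$
such that
\[
 \Vol(\pi_j(Q))\leq C\epsilon^{-(2^j-1)}.
\]
\end{proposition}
\begin{proof}
Let $K=Q-Q$, with successive minima $\lambda_i$. Choose linearly independent
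vectors $b_i\in N\cap\lambda_iK$. For $0\leq j\leq n$ write $k=n-j$, let $E_j$ be
the span of $b_1,\dots,b_k$, and let $\pi_j$ be the projection modulo $E_j$. Put
\[
 Q_j=\pi_j(Q),\qquad V_j=\frac1{\lambda_{k+1}\cdots\lambda_n},
\]
so that $V_0=1$. Each $Q_j$ is a lattice polytope for $\pi_j(N)$ with $0$ in its
interior.

The section $K\cap E_j$ contains the points $\pm b_i/\lambda_i$ for $i\leq k$. So its
volume is at least $2^k/(k!\,\lambda_1\cdots\lambda_k)$. Since $Q\subseteq K$, (M2)
and (M3) give
\begin{equation}\label{one}
 \Vol(Q_j)\leq CV_j.
\end{equation}

Now let $j<n$ and put $a=\Vol(Q_j)\geq1$. We claim that
\begin{equation}\label{two}
 \frac1{\lambda_k}\leq\frac{2(n+1)^2a}\epsilon.
\end{equation}
Let $g$ be the centroid of $Q$. By Lemma \ref{asym} there is a point $y\in Q$ with
$\pi_j(y)=-\pi_j(g)/a$. Then $z=(g+ay)/(a+1)$ lies in $E_j$. By (M1) and convexity,
\[
 \epsilon z+\rho K\subseteq\epsilon Q,\qquad\text{where }
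 \rho=\frac\epsilon{(n+1)(a+1)}.
\]
Write $\epsilon z$ in the basis $b_1,\dots,b_k$ of $E_j$ and round each coefficient
to a nearest integer. This gives a lattice point $w$ with
$w-\epsilon z\in\frac k2\lambda_kK$. Both $w$ and $w+b_1$ lie in
$\epsilon z+(n+1)\lambda_kK$, and one of them is nonzero. That point is not in the
interior of $\epsilon Q$. Hence $\rho\leq(n+1)\lambda_k$, which proves \eqref{two}.

By \eqref{one} and \eqref{two},
\[
 V_{j+1}=V_j/\lambda_k\leq C\epsilon^{-1}V_j^2.
\]
Induction gives $V_j\leq C\epsilon^{-(2^j-1)}$, and we conclude by \eqref{one}.
\end{proof}

\begin{remark}
The polytopes $Q_j$ need not be $\epsilon$-lc. Only the integrality of their
vertices is used, through Lemma \ref{asym}. The $\epsilon$-lc condition is applied
to $Q$ itself at every step.
\end{remark}

\begin{corollary}\label{facets}
An $n$-dimensional $\epsilon$-lc lattice polytope has at most
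$C\epsilon^{-(2^{n-1}-1)}$ facets, and the sum of their heights is at most
$C\epsilon^{-(2^n-1)}$.
\end{corollary}
\begin{proof}
The second claim follows from Lemma \ref{asym} and the case $j=n$ of
Proposition \ref{proj}.

For the first, let $\pi=\pi_{n-1}$, let $\xi$ generate its kernel, and put
$a=\Vol(\pi(Q))$. The facets with $u_F(\xi)>0$ project to $(n-1)$-dimensional
lattice polytopes in $\pi(Q)$ with disjoint interiors. So there are at most $a$ of
them. The same holds for the facets with $u_F(\xi)<0$. The facets with
$u_F(\xi)=0$ project to distinct facets of $\pi(Q)$, and by Lemma \ref{asym} there
are at most $a$ of those. So $Q$ has at most $3a$ facets.
\end{proof}

\section{Toric Fano Varieties}

We keep the notation of Example \ref{guiding}. The symbols $O$ and $o$ refer to
$q\to\infty$ with $n$ fixed.

\subsection{Construction}
Put $L=4n+3$ and $w=\lfloor q/L\rfloor$. Consider the box
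\[
 B=[-Lq,-Lq+w]\times\prod_{i=2}^{n-1}[0,m_i]\subset\RR^{n-1}.
\]
A \emph{cell} is a point $t\in\ZZ^{n-1}$ with $t+[0,1]^{n-1}\subseteq B$. Write
\[
 T=m_1\cdots m_{n-1}=m_n/q=q^{2^{n-1}-1}.
\]
The number of cells is $\nu=wm_2\cdots m_{n-1}\asymp T$.

For $i<n$, the number $\gamma_i=m_n/m_i^2$ is a positive integer. For an integer $H$
with
\begin{equation}\label{range}
 (L^2+n)m_n\leq H<(L^2+n+1)m_n,
\end{equation}
define
\[
 \varphi(y)=H-\sum_{i=1}^{n-1}\gamma_iy_i^2\qquad(y\in\ZZ^{n-1}).
\]
Let $Q_H$ be the convex hull of $\Sigma$ and of those points $(y,\varphi(y))$ with
$y\in B\cap\ZZ^{n-1}$ which are primitive. Then $Q_H$ is a Fano polytope.

\begin{lemma}\label{lc}
The polytope $Q_H$ is $\frac1{Lq}$-lc.
\end{lemma}
\begin{proof}
For $y\in B$ we have $(L^2-2)m_n\leq\gamma_1y_1^2\leq L^2m_n$, and
$0\leq\gamma_iy_i^2\leq m_n$ for $2\leq i<n$. So $0<\varphi(y)\leq(n+3)m_n$. Since
$y_1\leq-(L-1)q$ and $m_i\leq s_i\leq2m_i$, we get
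\[
 \frac1S\,\ell(y,\varphi(y))\leq-\frac{L-1}2+(n-2)+(n+3)=0.
\]
All coordinates of $(y,\varphi(y))$ are at least $-Lq$. Thus $Q_H\subseteq\Pi_L$,
and \eqref{container} applies.
\end{proof}

\subsection{Heights of facets}
Call a cell $t$ \emph{good} if $(y,\varphi(y))$ is primitive for every
$y\in t+\{0,1\}^{n-1}$. Put
\[
 D(t)=\sum_{i=1}^{n-1}\gamma_it_i(t_i+1).
\]
This integer does not depend on $H$, and $0\leq D(t)\leq(L^2+n)m_n$.

\begin{lemma}\label{height}
If $t$ is a good cell, then $Q_H$ has a facet of height $H+D(t)$.
\end{lemma}
\begin{proof}
The linear form
\[
 u_t(y,y_n)=y_n+\sum_{i=1}^{n-1}\gamma_i(2t_i+1)y_i
\]
is integral and primitive. For every $y\in\ZZ^{n-1}$,
\[
 H+D(t)-u_t(y,\varphi(y))=\sum_{i=1}^{n-1}\gamma_i(y_i-t_i)(y_i-t_i-1)\geq0,
\]
with equality for $y\in t+\{0,1\}^{n-1}$. So $u_t\leq H+D(t)$ at every lattice point
$(y,y_n)$ with $y_n\leq\varphi(y)$. The vertices of $\Sigma$ are such points. Indeed,
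their coordinates satisfy $|y_i|\leq2m_i$, and hence
\[
 \varphi(y)\geq H-4(n-1)m_n\geq2m_n\geq y_n.
\]
Therefore $u_t\leq H+D(t)$ on $Q_H$. Since $t$ is good, the points over
$t+\{0,1\}^{n-1}$ belong to $Q_H$. They affinely span the hyperplane
$u_t=H+D(t)$.
\end{proof}

The rapid growth of the sides of $B$ makes almost all of these heights distinct.

\begin{lemma}\label{collide}
The number of pairs of distinct cells $t,t'$ with $D(t)=D(t')$ is $O(Tq^{-1/2})$.
\end{lemma}
\begin{proof}
We count the pairs for which $i$ is the largest index with $t_i\neq t_i'$. Fix $t_j$
and $t_j'$ for $j<i$, and fix $t_j=t_j'$ for $j>i$. By \eqref{rec}, the number of
choices is at most
\[
 (m_1\cdots m_{i-1})^2\,m_{i+1}\cdots m_{n-1}=T/q.
\]
The equation $D(t)=D(t')$ now prescribes the integer $(t_i-t_i')(t_i+t_i'+1)$. This
integer is nonzero, because $t_i$ and $t_i'$ are both negative if $i=1$ and both
nonnegative if $i>1$. Its absolute value is $O(m_n)$. By the divisor bound
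\cite[Theorem 315]{HW} it has $O(q^{1/2})$ factorizations into two integers, and
each of these determines $t_i$ and $t_i'$.
\end{proof}

\subsection{Large prime factors}
Distinct heights could still have a small least common multiple. We prevent this
by the choice of $H$.

\begin{proposition}\label{lower}
For every sufficiently large $q$ there is an $H$ as in \eqref{range} such that
$\log r(X_{Q_H})\geq cT\log q$.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the set of primes $p$ with $Tq^{1/3}<p\leq Tq^{2/3}$. By
Mertens' theorem \cite[Theorem 427]{HW},
\[
 \sum_{p\in\mathcal P}\frac1p=\eta+o(1),\qquad
 \eta=\log\frac{2^{n-1}-1/3}{2^{n-1}-2/3}>0.
\]
Since $T\geq q$, a product of two primes in $\mathcal P$ exceeds $m_nq^{2/3}$. So for
large $q$, each height $H+D(t)$ and each nonzero difference $D(t)-D(t')$ has at most
one prime factor in $\mathcal P$.

Fix an integer $P\geq8/\eta$, depending only on $n$. Choose $H$ uniformly at random
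among the integers in the range \eqref{range} with $H\equiv1\pmod{P!}$. The range
has length $m_n=Tq$. Hence, uniformly for primes $P<p\leq Tq^{2/3}$, the number $H$
lies in any given class modulo $p$ with probability $(1+o(1))/p$. We estimate the
expectations of three random variables.

Let $U$ be the number of cells $t$ such that $H+D(t)$ has a prime factor in
$\mathcal P$. For a fixed cell, the events belonging to different primes are
disjoint. So
\[
 \mathbb E(U)=(\eta+o(1))\nu.
\]

Let $U'$ be the number of cells which are not good. If a prime $p$ divides all
coordinates of $(y,\varphi(y))$ with $y\in B$, then $p$ divides $H$ and $y_1$. This
forces $P<p\leq Lq$. The proportion of cells with $p\mid t_1(t_1+1)$ is at most
$2/p+2/w$. So
\[
 \mathbb E(U')\leq\nu\sum_{P<p\leq Lq}\frac2p\Big(\frac2p+\frac2w\Big)
 \leq\Big(\frac4P+o(1)\Big)\nu\leq\Big(\frac\eta2+o(1)\Big)\nu.
\]

Let $U''$ be the number of pairs of distinct cells $t,t'$ such that $H+D(t)$ and
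$H+D(t')$ have a common prime factor in $\mathcal P$. The pairs with $D(t)=D(t')$
are counted by Lemma \ref{collide}. For any other pair, the common prime must
divide $D(t)-D(t')$. There is at most one such prime in $\mathcal P$, and it divides
$H+D(t)$ with probability at most $2/(Tq^{1/3})$. So
\[
 \mathbb E(U'')\leq O(Tq^{-1/2})+\frac{2\nu^2}{Tq^{1/3}}=o(\nu).
\]

It follows that, for large $q$, some $H$ satisfies $U-U'-U''\geq\eta\nu/3$. From the
cells counted by $U$, remove those which are not good, and remove one cell from
each pair counted by $U''$. At least $\eta\nu/3$ cells remain, and their heights are
divisible by pairwise distinct primes in $\mathcal P$. These primes exceed $q$. They
all divide $r(X_{Q_H})$, by Lemma \ref{height} and \eqref{lcm}.
\end{proof}

\subsection{One point of large index}
The facets constructed above have heights of order $q^{2^{n-1}}$. The largest
local indices occur on different varieties.

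\begin{proposition}\label{local}
For every positive multiple $q$ of $n!$, there is an $n$-dimensional weighted
projective space $X$ with isolated singularities which is
$\frac1{q+n\cdot n!}$-lc and has a point of local index at least $q^{2^n-1}/2$.
\end{proposition}
\begin{proof}
Put $e_i=1+(i-1)\,n!$ for $1\leq i\leq n$. Define
\[
 h=S\Big(1+\sum_{i=1}^n\frac{e_i}{s_i}\Big),\qquad a_0=1,\qquad
 a_i=\frac{qh+e_i}{s_i}\quad(1\leq i\leq n).
\]
By \eqref{syl} we have $qS/s_i\equiv-1\pmod{s_i}$. So $qh\equiv-e_i\pmod{s_i}$, and
$a_i$ is an integer. By \eqref{syl} again, $a_0+\dots+a_n=h$.

Modulo a prime $p\leq n$ we have $q\equiv0$ and $s_i\equiv e_i\equiv1$, so
$a_i\equiv1$. On the other hand, a prime which divides $a_i$ and $a_j$ with
$1\leq i<j$ divides $e_j-e_i=(j-i)\,n!$, so it is at most $n$. Hence the $a_i$ are
pairwise coprime. Thus $X=\PP(a_0,\dots,a_n)$ is well formed, with
$K_X=\mathcal O(-h)$. Its singularities are the isolated quotient points $x_i$ of
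type $\frac1{a_i}(a_j)_{j\neq i}$, for $i\geq1$.

The relation $s_ia_i=qh+e_i$ shows that $e_ia_0+q\sum_{j\neq i}a_j$ is divisible by
$a_i$. Write $\{\cdot\}$ for the fractional part. For $0<k<a_i$, the number
\[
 e_i\Big\{\frac k{a_i}\Big\}+q\sum_{j\neq i}\Big\{\frac{ka_j}{a_i}\Big\}
\]
is therefore a positive integer. The sum includes the term $j=0$, so
\[
 \sum_{j\neq i}\Big\{\frac{ka_j}{a_i}\Big\}\geq\frac1{q+e_i}.
\]
By the toric formula for log discrepancies, $X$ is $\frac1{q+e_n}$-lc.

Finally, $\gcd(a_1,h)$ divides $e_1=1$. So
$r_{x_1}(X)=a_1\geq qS/(q+1)\geq q^{2^n-1}/2$.
\end{proof}

\begin{theorem}\label{I}
As $\epsilon\to0$,
\[
 \log r^{\rm tor}(n,\epsilon)\asymp\epsilon^{-(2^{n-1}-1)}\log\frac1\epsilon
 \qquad\text{and}\qquad
 r^{\rm tor}_{\rm loc}(n,\epsilon)\asymp\epsilon^{-(2^n-1)}.
\]
The second order is attained by weighted projective spaces with isolated
singularities.
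\end{theorem}
\begin{proof}
By \eqref{lcm} we have $\log r(X_Q)\leq\sum_F\log h_F$. So both upper bounds follow
from Corollary \ref{facets}. For the first lower bound, apply Lemma \ref{lc} and
Proposition \ref{lower} with $q=\lfloor1/(L\epsilon)\rfloor$. For the second, apply
Proposition \ref{local} to the largest multiple $q$ of $n!$ with
$q+n\cdot n!\leq1/\epsilon$.
\end{proof}

\section{Arbitrary Fano Varieties}

We quote two results of Bie, Du and Yu. The first is a special case of
\cite[Theorem 1.2]{BDY}. The second is their polynomial lower bound for the
anticanonical volume.

\begin{theorem}[\cite{BDY}]\label{bdy}
Let $X$ be an $n$-dimensional $\epsilon$-lc Fano variety.
\begin{enumerate}
 \item If $\Delta,D\sim_\QQ-K_X$ are effective and $(X,\Delta)$ is $\epsilon$-lc,
  then $(X,(1-t)\Delta+tD)$ is lc for $0\leq t\leq c\,\epsilon^{2^n-1}$.
 \item $(-K_X)^n\geq c\,\epsilon^{b_0}$ for some $b_0$ depending only on $n$.
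\end{enumerate}
\end{theorem}

For a valuation $v$ centered at a closed klt point $x\in X$, let $A_X(v)$ be its log
discrepancy, and let
\[
 \vol(v)=\lim_{m\to\infty}\frac{n!}{m^n}\dim_\CC
 \mathcal O_{X,x}/\{f\mid v(f)\geq m\}.
\]
The local volume $\hvol(x,X)$ is the infimum of $A_X(v)^n\vol(v)$ over those $v$ with
$A_X(v)<\infty$. It is at most $n^n$ by \cite{LX}. By \cite{XZ}, it is multiplied by
$d$ under a finite morphism of germs of degree $d$ which is \'etale in codimension
one. Applying both facts to the index one cover gives
\begin{equation}\label{cover}
 r_x(X)\cdot\hvol(x,X)\leq n^n.
\end{equation}

\begin{theorem}\label{II}
Let $b=n(2^n-1)+b_0$. For all sufficiently small $\epsilon$,
\begin{gather*}
 c\,\epsilon^{-(2^n-1)}\leq r_{\rm loc}(n,\epsilon)\leq C\epsilon^{-b},\\
 \exp\Big(c\,\epsilon^{-(2^{n-1}-1)}\log\frac1\epsilon\Big)
 \leq r(n,\epsilon)\leq\exp\big(C\epsilon^{-b}\big).
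\end{gather*}
\end{theorem}
\begin{proof}
The lower bounds are contained in Theorem \ref{I}.

Let $X$ be an $\epsilon$-lc Fano variety. Take $\Delta=G/m$, where $G$ is a general
member of $|-mK_X|$ and $m$ is large and divisible. Then $(X,\Delta)$ is
$\epsilon$-lc. Put $t=c\,\epsilon^{2^n-1}$. By Theorem \ref{bdy}(1), the pair
$(X,tD)$ is lc for every effective $D\sim_\QQ-K_X$.

We now count sections in the standard way, cf.\ \cite{BJ}. Let $v$ be centered at
$x$, with $A_X(v)<\infty$. Suppose that $\lambda>0$ and
$\lambda^n\vol(v)<(-K_X)^n$. For large divisible $m$, the number $h^0(-mK_X)$
exceeds the colength of the ideal $\{f\mid v(f)\geq m\lambda\}$. So some effective
$D\sim_\QQ-K_X$ has $v(D)\geq\lambda$, and hence $A_X(v)\geq t\lambda$. Together with
Theorem \ref{bdy}(2), this gives
\[
 \hvol(x,X)\geq t^n(-K_X)^n\geq c\,\epsilon^b.
\]
By \eqref{cover}, all local indices are at most an integer $R\leq C\epsilon^{-b}$. So
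$r(X)$ divides ${\rm lcm}(1,\dots,R)$, which is $\exp(O(R))$ by Chebyshev's estimate
\cite[Theorem 414]{HW}.
\end{proof}

The varieties of Proposition \ref{local} also have the largest possible order of
volume.

\begin{example}
In the notation of that proposition, $a_i=(1+o(1))\,qh/s_i$ for $i\geq1$. So
\[
 (-K_X)^n=\frac{h^n}{a_1\cdots a_n}=(1+o(1))\,\frac S{q^n}
 =(1+o(1))\,q^{2^n-n-1}.
\]
Thus the exponent in the volume bound of \cite{BDY} cannot be improved for
$\QQ$-factorial Fano varieties of Picard number one with isolated singularities.
The cones over Veronese varieties considered in \cite{Lai} belong to this class,
but their volumes only have order $\epsilon^{-(n-1)}$.
\end{example}

It remains to close the gap between the two sides of Theorem \ref{II}.

\begin{qn}
Does every $n$-dimensional $\epsilon$-lc Fano variety $X$ satisfy
$\hvol(x,X)\geq c\,\epsilon^{2^n-1}$ at all closed points, and
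$\log r(X)\leq C\epsilon^{-(2^{n-1}-1)}\log(2/\epsilon)$?
\end{qn}

\end{document}
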